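\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\title{Tur\'an densities control coverings and tilings in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-uniform hypergraph. Write $\pi(F)\le c_1(F)\le t_1(F)$ for the asymptotic minimum vertex-degree thresholds that force, respectively, one copy of $F$, a copy of $F$ through every vertex, and a perfect tiling by copies of $F$. We prove that for every $F$,
\[1-c_1(F)\ge \frac{1-\pi(F)}{2}\qquad\text{and}\qquad 1-t_1(F)\ge\frac{1-\pi(F)}{2r}.\]
Thus the Tur\'an density determines the distance of the tiling threshold from $1$ up to a factor depending only on the uniformity. This is a hypergraph analogue of the Alon--Yuster theorem, with the Tur\'an density in place of the chromatic number.

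The constant $2$ is best possible, and $2r$ cannot be replaced by anything smaller than $r/2$. For large complete $r$-graphs we show that $1-c_1$ and $1-\pi$ agree asymptotically.
\end{abstract}

\section{Introduction}

Suppose we know how large the degrees of a hypergraph must be to force a single copy of $F$. How much larger must they be before the whole vertex set can be split into copies of $F$?

For graphs, the chromatic number answers both questions. By the Erd\H{o}s--Stone theorem~\cite{ES46}, the threshold for one copy is a minimum degree of $(1-\frac{1}{\chi(F)-1}+o(1))n$. Alon and Yuster~\cite{AY}, building on the Hajnal--Szemer\'edi theorem~\cite{HSz}, showed that $(1-\frac1{\chi(F)}+o(1))n$ already forces a perfect tiling. So the number of non-neighbours that a vertex may have drops by a factor of at most $2$, whatever $F$ is. The tiling threshold was later found up to an additive constant by K\"uhn and Osthus~\cite{KO}.

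For $r$-uniform hypergraphs ($r$-graphs) with $r\ge3$, no parameter is known to play this role. Let $F$ be an $r$-graph with at least one edge, and let $\mathrm{ex}(n,F)$ be the largest size of an $F$-free $r$-graph on $n$ vertices. The \emph{Tur\'an density} of $F$ is $\pi(F):=\lim_n \mathrm{ex}(n,F)/\binom nr$. It is known for few $F$ (see the survey~\cite{Kee}). Even for the tetrahedron $K_4^{(3)}$, a gap remains between Tur\'an's lower bound $5/9$ and the recent upper bound $0.557789$ of Jeong, Park, Im, Lee and Yang~\cite{JPILY}.

An \emph{$F$-tiling} of an $r$-graph $H$ is a family of vertex-disjoint copies of $F$ that together contain all vertices of $H$. We say that $H$ has an \emph{$F$-covering} if each of its vertices lies in some copy of $F$. Let $\delta_1(H)$ be the minimum vertex degree of $H$. Let $c_1(n,F)$ and $t_1(n,F)$ be the largest values of $\delta_1(H)$ over $n$-vertex $r$-graphs $H$ with no $F$-covering and with no $F$-tiling, respectively. Set
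\[c_1(F):=\lim_{n\to\infty}\frac{c_1(n,F)}{\binom{n-1}{r-1}},\qquad
t_1(F):=\limsup_{n\to\infty,\ v(F)\mid n}\frac{t_1(n,F)}{\binom{n-1}{r-1}}.\]
The first limit exists~\cite{FZ}. Since $\pi(F)$ is also the vertex-degree threshold for a single copy of $F$, we have
\begin{equation}\label{eq:chain}
\pi(F)\le c_1(F)\le t_1(F).
\end{equation}

Most work on hypergraph tilings assumes a codegree condition; see~\cite{KM,LM} and the survey~\cite{Zhao}. Under a vertex-degree condition, H\`an, Person and Schacht~\cite{HPS} settled perfect matchings in $3$-graphs asymptotically, and Han, Zang and Zhao~\cite{HZZ} determined $t_1(F)$ for complete $3$-partite $3$-graphs. Lang~\cite{Lang} showed that a tiling threshold is the largest of three thresholds, corresponding to space, divisibility and covering obstructions. These are themselves unknown in general.

The general upper bounds on $t_1(F)$ that we know of can be very far from the truth. The local lemma argument of Lu and Sz\'ekely~\cite{LS} gives $1-t_1(F)=\Omega_r(1/\Delta)$, where $\Delta$ is the maximum degree of $F$, and this deteriorates when $F$ is blown up. One may instead place $F$ inside a blow-up of a complete $r$-graph $K_q^{(r)}$. That cannot give more than $1-t_1(F)=\Omega_r(q^{1-r})$, although $1-\pi(F)$ can have order $1/q$~\cite{Mub}.

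Coverings were introduced as a problem in their own right by Falgas-Ravry and Zhao~\cite{FZ}. The vertex-degree case was studied by Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ}, whose paper is our starting point. They determined $c_1(F)$ when $F$ is the tetrahedron minus an edge, and located $c_1(K_4^{(3)})$ within $10^{-8}$ of $19/27$. In both cases $c_1(F)$ is well above $\pi(F)$, which cannot happen for graphs. This raises the question of how far apart the three quantities in~\eqref{eq:chain} can be.

Our main result answers this question, and gives the order of $1-t_1(F)$ for every $F$ in terms of $\pi(F)$.

\begin{theorem}\label{thm:tiling}
For every $r\ge2$ and every $r$-graph $F$,
\[\frac{1-\pi(F)}{2r}\le 1-t_1(F)\le 1-\pi(F).\]
\end{theorem}

For coverings, the loss does not even depend on $r$.

\begin{theorem}\label{thm:cover}
For every $r\ge2$ and every $r$-graph $F$,
\[\frac{1-\pi(F)}{2}\le 1-c_1(F)\le 1-\pi(F).\]
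\end{theorem}

The constant in Theorem~\ref{thm:cover} is optimal, and the one in Theorem~\ref{thm:tiling} is optimal up to a factor of $4$. In particular, tiling can be harder than covering by an arbitrarily large factor as $r$ grows.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item For each $r$ there is an $r$-graph $F$ with $\pi(F)=0$ and $c_1(F)\ge\frac12-O(r^{-1/2})$.
\item For each $r\ge2$ and each $C<r/2$ there is an $r$-graph $F$ with $1-t_1(F)<(1-\pi(F))/C$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:tiling}, every upper bound on a Tur\'an density is now also a tiling theorem. For example, the Fano plane has Tur\'an density $3/4$~\cite{dCF}, and blowing up does not change Tur\'an densities. Hence $t_1(F)\le 23/24$ for every $F$ contained in a blow-up of the Fano plane, however large $F$ is. For another example, Chen, Hou and Liu~\cite{CHL} recently proved that $1-\pi(F)=\Omega_r(m^{-(r-1)/r})$ for every $r$-graph $F$ with $m$ edges, and that complete $r$-graphs attain this order. Their bound therefore holds for tilings as well.

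\begin{corollary}
For each $r\ge3$ there is $c_r>0$ such that every $r$-graph $F$ with $m$ edges satisfies $t_1(F)\le1-c_rm^{-(r-1)/r}$. This is best possible up to the value of $c_r$.
\end{corollary}

Finally we consider coverings by large cliques. The recursion in~\cite{FMZ} gives a lower bound on $1-c_1(K_t^{(3)})$ that decays exponentially in $t$. We show that the covering problem is in fact asymptotically the same as Tur\'an's problem.

\begin{theorem}\label{thm:clique}
For fixed $r\ge 2$ and $t\to\infty$,
\[1-c_1(K_t^{(r)})=(1+o(1))\big(1-\pi(K_t^{(r)})\big).\]
\end{theorem}

The proofs use no information about extremal $F$-free hypergraphs. We apply the definition of $\pi(F)$ not to the host $H$ but to an auxiliary hypergraph. For tilings, its vertices are closed walks that switch between two vertices of $H$. A single copy of $F$ in the auxiliary hypergraph is then a whole family of copies of $F$ in $H$, and we arrange that this family is balanced with respect to a prescribed vertex weighting. This gives a fractional tiling. The passage from there to a genuine tiling follows established lines~\cite{AFHRRS,Lang,LM,RRS}.

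\subsection*{Structure of the paper}
Section~\ref{sec:cover} contains the proofs of Theorems~\ref{thm:cover} and~\ref{thm:clique}, and Section~\ref{sec:tiling} the proof of Theorem~\ref{thm:tiling}. The constructions for Theorem~\ref{thm:sharp} are in Section~\ref{sec:sharp}. Section~\ref{sec:end} collects some open questions.

\subsection*{Notation}
We write $f:=v(F)$ and $[m]:=\{1,\dots,m\}$. Let $H$ be an $r$-graph on an $n$-set $V$. A tuple in $V^r$ is \emph{good} if its entries are distinct and form an edge of $H$, and \emph{bad} otherwise. Put
\[\kappa(H):=1-\frac{(r-1)!\,\delta_1(H)}{n^{r-1}}=1-\frac{\delta_1(H)}{\binom{n-1}{r-1}}+O_r(1/n).\]
We use $\kappa(H)$ through the following property: if one entry of an $r$-tuple is fixed and the others are independent and uniform on $V$, then the tuple is bad with probability at most $\kappa(H)$. A vertex set \emph{spans} $F$ if it is the vertex set of a copy of $F$ in $H$.

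\section{Covering in $r$-graphs}\label{sec:cover}

We need the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES83} in the following form. A subset of $\Omega^r$ is \emph{symmetric} if it is invariant under permutations of the coordinates.

\begin{lemma}\label{lem:super}
For every $r$-graph $F$ and $\eps>0$ there is $\eta>0$ with the following property. Let $\Omega$ be a probability space, and let $E\subseteq\Omega^r$ be a symmetric event of probability at least $\pi(F)+\eps$. Let $\omega_u$, $u\in V(F)$, be independent random elements of $\Omega$. Then with probability at least $\eta$ we have $(\omega_u)_{u\in e}\in E$ for all edges $e$ of $F$.
\end{lemma}

\begin{proof}
Choose $m\ge f$ with $\mathrm{ex}(m,F)\le(\pi(F)+\eps/2)\binom mr$. Sample independent $\omega_1,\dots,\omega_m$, and let $G$ be the $r$-graph on $[m]$ whose edges are the $r$-sets $e$ with $(\omega_i)_{i\in e}\in E$. The expected edge density of $G$ is at least $\pi(F)+\eps$. So with probability at least $\eps/2$ its density exceeds $\pi(F)+\eps/2$, and then $G$ contains $F$. There are at most $m^f$ injections $V(F)\to[m]$, and each is an embedding with the same probability. Thus $\eta=\eps/(2m^f)$ will do.
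\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

The idea is to order the vertices at random and to insist that the first vertex of each edge can be replaced by a given vertex $x$. We treat two given vertices at the same time, since this is needed for tilings.

\begin{lemma}\label{lem:replace}
For every $r$-graph $F$ and $\eps>0$ there is $\eta>0$ such that the following holds for large $n$. Let $H$ be an $r$-graph on an $n$-set $V$, let $X\subseteq V$ with $|X|\in\{1,2\}$, and suppose that
\[(|X|+1)\,\kappa(H)\le1-\pi(F)-\eps.\]
Then there are at least $\eta n^{f-1}$ sets $S\subseteq V\setminus X$ of size $f-1$ such that $S\cup\{x\}$ spans $F$ for every $x\in X$.
\end{lemma}

\begin{proof}
Give $\Omega=V\times[0,1]$ the uniform measure. Let $E$ consist of the tuples $((v_i,s_i))_{i\in[r]}$ such that the $s_i$ are distinct, $(v_1,\dots,v_r)$ is good, and this tuple stays good when the entry $v_j$ with the smallest $s_j$ is replaced by any $x\in X$. The set $E$ is symmetric. Conditionally on the $s_i$, each of the $|X|+1$ tuples in its definition is bad with probability at most $\kappa(H)$. Hence $\mathbb P(E)\ge\pi(F)+\eps$.

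Let $\eta_0$ be given by Lemma~\ref{lem:super}, and sample independent points $(v_u,s_u)$ for $u\in V(F)$. For large $n$, with probability at least $\eta_0/2$, every edge of $F$ gives a tuple in $E$, the $s_u$ are distinct, and the $v_u$ are distinct and lie outside $X$. Suppose this happens. Let $u_0$ minimise $s_u$ over $V(F)$. Then $u_0$ also minimises $s_u$ within every edge that contains it. So for each $x\in X$, the map sending $u_0$ to $x$ and every other $u$ to $v_u$ is an embedding of $F$ in $H$.

Thus $S=\{v_u:u\ne u_0\}$ is as required. The choice of $u_0$ is independent of the $v_u$, so any given $(f-1)$-set equals $S$ with probability at most $(f-1)!/n^{f-1}$. We may therefore take $\eta=\eta_0/(2(f-1)!)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The upper bound is part of~\eqref{eq:chain}. For the lower bound, let $\eps>0$, let $n$ be large, and suppose that $\delta_1(H)\ge(1-\frac{1-\pi(F)}2+\eps)\binom{n-1}{r-1}$. Then $2\kappa(H)\le1-\pi(F)-\eps$. Lemma~\ref{lem:replace} with $X=\{x\}$ shows that each vertex $x$ lies in a copy of $F$.
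\end{proof}

\subsection{Proof of Theorem~\ref{thm:clique}}

For cliques it is enough to impose the replacement condition on a small proportion of the edges.

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Write $\sigma_t:=1-\pi(K_t^{(r)})$. We first show that for all $t\ge r$ and $q\ge1$,
\begin{equation}\label{eq:clique}
1-c_1(K_t^{(r)})\ge\frac{\sigma_{t+qr}}{1+r^2/q}.
\end{equation}
Let $H$ be an $r$-graph on $V$ with $(1+r^2/q)\kappa(H)<\sigma_{t+qr}$, and let $x\in V$. Give $\Omega=V\times[q]$ the uniform measure, and call the second coordinate of a point its \emph{colour}. Let $E$ consist of the $r$-tuples of points whose vertex tuple $(v_1,\dots,v_r)$ is good, and stays good when $v_j$ is replaced by $x$, for each index $j$ whose colour is repeated in the tuple. A given index has a repeated colour with probability at most $r/q$, independently of the vertices. Therefore
\[\mathbb P(E)\ge1-(1+r^2/q)\kappa(H)>\pi(K^{(r)}_{t+qr}).\]

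By Lemma~\ref{lem:super} there are $t+qr$ points, any $r$ of which form a tuple in $E$. Their vertices are distinct and form a clique in $H$. Discard the points whose colour appears fewer than $r$ times; at least $t$ points remain. Given any $r-1$ remaining points, some further point shares a colour with one of them. Replacing that point by $x$ shows that the $r-1$ vertices form an edge with $x$. So $x$ lies in a copy of $K_t^{(r)}$, which proves~\eqref{eq:clique}.

Next put $g(s):=\sigma_{s+1}^{-1/(r-1)}$ for $s\ge r-1$. Then $g(s)^{1-r}$ is the least asymptotic density of an $r$-graph with independence number at most $s$. Take the disjoint union of optimal such $r$-graphs for $s$ and $s'$, with orders in the ratio $g(s):g(s')$. It has independence number at most $s+s'$ and asymptotic density $(g(s)+g(s'))^{1-r}$. Hence $g(s+s')\ge g(s)+g(s')$. De Caen's bound~\cite{dC}, $\sigma_{s+1}\ge\binom s{r-1}^{-1}$, gives $g(s)\le s$. By Fekete's lemma, $g(s)/s$ tends to a positive finite limit.

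It follows that $\sigma_{t+qr}/\sigma_t\to1$ for each fixed $q$. Let $t\to\infty$ and then $q\to\infty$ in~\eqref{eq:clique}, and use~\eqref{eq:chain} for the reverse inequality.
\end{proof}

\section{Tiling in $r$-graphs}\label{sec:tiling}

\subsection{Fractional tilings}

By linear programming duality, finding a fractional tiling amounts to finding, for each vertex weighting of mean zero, a copy of $F$ of non-positive weight. The difficulty is that the negative weight may sit on a very small set of vertices, spread over many scales, and the Tur\'an density says nothing about where a copy of $F$ lies.

We overcome this by using vertices that move. A \emph{loop} is a function from the circle $\mathbb T=\mathbb R/\mathbb Z$ to $V$, and we think of $\mathbb T$ as time. The probabilities below come from the classical way of writing a mean-zero distribution as a mixture of mean-zero two-point distributions, familiar from the Skorokhod embedding.

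\begin{construction}[Random loop]\label{con:loop}
Let $V$ be an $n$-set and let $w:V\to\mathbb R$ satisfy $\sum_vw(v)=0$. Put
\[A:=\{v:w(v)<0\},\quad B:=\{v:w(v)>0\},\quad W:=\sum_{a\in A}|w(a)|=\sum_{b\in B}w(b).\]
For $a\in A$ and $b\in B$, set
\[p_{ab}:=\frac{|w(a)|+w(b)}{nW},\qquad \ell_{ab}:=\frac{w(b)}{|w(a)|+w(b)}.\]
Choose $\alpha\in\mathbb T$ uniformly at random. Independently of $\alpha$, make one of the following choices.
\begin{itemize}
\item For each $(a,b)\in A\times B$, with probability $p_{ab}$, let $\omega$ equal $a$ on the arc $[\alpha,\alpha+\ell_{ab})$ and $b$ elsewhere. The \emph{marked times} of $\omega$ are $\alpha$ and $\alpha+\ell_{ab}$.
\item For each $z$ with $w(z)=0$, with probability $1/n$, let $\omega$ be constantly $z$. Both marked times of $\omega$ equal $\alpha$.
\end{itemize}
\end{construction}

Since $\sum_{a,b}p_{ab}=(|A|+|B|)/n$, these probabilities sum to $1$.

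\begin{lemma}\label{lem:loop}
The random loop $\omega$ has the following properties.
\begin{enumerate}[(i)]
\item We always have $\int_{\mathbb T}w(\omega(\theta))\,d\theta=0$.
\item For each fixed $\theta\in\mathbb T$, the vertex $\omega(\theta)$ is uniform on $V$.
\item Let $\mathcal B\subseteq V^k$. Suppose that for every $i\in[k]$ and $v\in V$, at most $\beta n^{k-1}$ tuples in $\mathcal B$ have $i$th entry $v$. If $\omega_1,\dots,\omega_k$ are independent copies of $\omega$, then
\[\mathbb P\big((\omega_1(\theta),\dots,\omega_k(\theta))\in\mathcal B\text{ for some }\theta\in\mathbb T\big)\le2k\beta.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\ell_{ab}w(a)+(1-\ell_{ab})w(b)=0$. For (ii), if $a\in A$ and $b\in B$, then
\begin{align*}
\mathbb P(\omega(\theta)=a)&=\sum_{b'\in B}p_{ab'}\ell_{ab'}=\sum_{b'\in B}\frac{w(b')}{nW}=\frac1n,\\
\mathbb P(\omega(\theta)=b)&=\sum_{a'\in A}p_{a'b}(1-\ell_{a'b})=\sum_{a'\in A}\frac{|w(a')|}{nW}=\frac1n.
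\end{align*}
Vertices of weight zero have probability $1/n$ by definition.

For (iii), the marked times of the $k$ loops cut $\mathbb T$ into half-open arcs. Each arc begins at a marked time, and all $k$ loops are constant on it. So if the tuple ever lies in $\mathcal B$, it does so at one of the $2k$ marked times. Condition on $\omega_i$ and its marked times, and let $\theta$ be one of these. By (ii), the vertices $\omega_j(\theta)$ with $j\ne i$ are independent and uniform. Hence the tuple lies in $\mathcal B$ at time $\theta$ with conditional probability at most $\beta$, whatever the value of $\omega_i(\theta)$. A union bound finishes the proof.
\end{proof}

Notice that $\omega_i$, observed at its own marked time, may be very far from uniform. This is the point at which we need a bound on every degree of $H$, and not just on its density.

\begin{lemma}\label{lem:light}
For every $r$-graph $F$ and $\eps>0$, the following holds for large $n$. Let $H$ be an $r$-graph on an $n$-set $V$ with $2r\kappa(H)\le1-\pi(F)-\eps$. Then for every $w:V\to\mathbb R$ with $\sum_vw(v)=0$, some set $T$ spanning $F$ has $\sum_{v\in T}w(v)\le0$.
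\end{lemma}

\begin{proof}
Let $\Omega$ be the probability space of Construction~\ref{con:loop}. Let $E$ consist of the tuples $(\omega_1,\dots,\omega_r)$ for which $(\omega_1(\theta),\dots,\omega_r(\theta))$ is good at every time $\theta$. This is a symmetric event. Lemma~\ref{lem:loop}(iii), applied to the set of bad tuples, gives
\[\mathbb P(E)\ge1-2r\kappa(H)\ge\pi(F)+\eps.\]

Take independent loops $\omega_u$, $u\in V(F)$. By Lemma~\ref{lem:super}, with probability at least $\eta$ every edge of $F$ gives a tuple in $E$. Here $\eta>0$ depends only on $F$ and $\eps$, and in particular not on $w$. Lemma~\ref{lem:loop}(iii), applied to the diagonal of $V^2$, shows that two given loops ever occupy the same vertex at the same time with probability at most $4/n$.

So if $4\binom f2/n<\eta$, we can choose the loops so that $u\mapsto\omega_u(\theta)$ is an embedding of $F$ in $H$ for every $\theta\in\mathbb T$. By Lemma~\ref{lem:loop}(i),
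\[\int_{\mathbb T}\sum_{u\in V(F)}w(\omega_u(\theta))\,d\theta=0.\]
One of these embeddings therefore has non-positive weight.
\end{proof}

A \emph{fractional $F$-tiling} of $H$ gives non-negative weights to the sets spanning $F$, so that the sets containing any one vertex have total weight exactly $1$.

\begin{corollary}\label{cor:frac}
Under the assumptions of Lemma~\ref{lem:light}, $H$ has a fractional $F$-tiling.
\end{corollary}

\begin{proof}
It is enough to show that the constant vector $\frac fn\mathbf 1$ lies in the convex hull of the indicator vectors of the sets spanning $F$. If it does not, there is $w:V\to\mathbb R$ with $\sum_{v\in T}w(v)>\frac fn\sum_{v\in V}w(v)$ for every such set $T$. Subtracting from $w$ its mean gives a weighting that contradicts Lemma~\ref{lem:light}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tiling}}

We use two known results. The first is the fractional form of the Frankl--R\"odl--Pippenger theorem.

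\begin{theorem}[see Kahn~\cite{Kahn}]\label{thm:nibble}
For all $f\ge2$ and $\xi>0$ there is $\beta>0$ such that the following holds. Give the edges of an $f$-graph non-negative weights. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two distinct vertices have total weight at most $\beta$. Then there is a matching whose size is at least $1-\xi$ times the total weight of all edges.
\end{theorem}

The second is a special case of the absorbing lemma of Lo and Markstr\"om, which develops the method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

\begin{theorem}[{Lo and Markstr\"om~\cite[Lemma 1.1]{LM}}]\label{thm:absorb}
For every $r$-graph $F$ and all $\eta,\gamma>0$ there is $\xi>0$ such that the following holds for large $n$. Let $H$ be an $r$-graph on an $n$-set $V$. Suppose that for any distinct $x,y\in V$ there are at least $\eta n^{f-1}$ sets $S\subseteq V\setminus\{x,y\}$ such that $S\cup\{x\}$ and $S\cup\{y\}$ both span $F$. Then there is $U\subseteq V$, with $|U|\le\gamma n$ and $|U|$ divisible by $f$, such that $H[U\cup R]$ has an $F$-tiling whenever $R\subseteq V\setminus U$, $|R|\le\xi n$ and $f$ divides $|R|$.
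\end{theorem}

To apply Theorem~\ref{thm:nibble} we need to spread out our fractional tiling. We do so by averaging over small subsets, in the spirit of~\cite{AFHRRS,Lang}.

\begin{lemma}\label{lem:almost}
For every $r$-graph $F$ and all $\eps,\xi>0$, the following holds for large $n$. If $H$ is an $n$-vertex $r$-graph with $2r\kappa(H)\le1-\pi(F)-\eps$, then there are vertex-disjoint copies of $F$ covering all but at most $\xi n$ vertices of $H$.
\end{lemma}

\begin{proof}
Let $s$ be a large constant. Call an $s$-set $S\subseteq V(H)$ \emph{typical} if $2r\kappa(H[S])\le1-\pi(F)-\eps/2$. Choose $S$ uniformly at random and condition on $v\in S$. The degree of $v$ in $H[S]$ then has expectation at least $(1-\kappa(H))\binom{s-1}{r-1}$. Exchanging one of the other vertices of $S$ alters this degree by at most $\binom{s-2}{r-2}$. By the Azuma--Hoeffding inequality, the degree falls more than $\frac{\eps}{8r}\binom{s-1}{r-1}$ below its expectation with probability at most $e^{-cs}$, where $c=c(r,\eps)>0$. So for large $s$, the proportion of $s$-sets that are not typical is at most $se^{-cs}\le\xi/2$.

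For $s$ large, Corollary~\ref{cor:frac} gives a fractional $F$-tiling $x_S$ of $H[S]$ for each typical $S$. Define a weighting of the sets spanning $F$ in $H$ by
\[x:=\binom{n-1}{s-1}^{-1}\sum_{S\text{ typical}}x_S.\]
Under $x$, the sets containing a given vertex have total weight at most $1$. Those containing two given vertices have total weight at most $\binom{n-2}{s-2}/\binom{n-1}{s-1}=\frac{s-1}{n-1}$, which tends to $0$ as $n\to\infty$. The total weight is at least
\[(1-\xi/2)\binom ns\binom{n-1}{s-1}^{-1}\frac sf=(1-\xi/2)\frac nf.\]
Now apply Theorem~\ref{thm:nibble}, with $\xi/2$ in place of $\xi$, to the $f$-graph of sets spanning $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
The upper bound is part of~\eqref{eq:chain}. For the lower bound, fix $\eps>0$. Let $n$ be large and divisible by $f$, and let $H$ be an $n$-vertex $r$-graph with
\[\delta_1(H)\ge\Big(1-\frac{1-\pi(F)}{2r}+\eps\Big)\binom{n-1}{r-1}.\]
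Then $2r\kappa(H)\le1-\pi(F)-2\eps$. Since $3\le2r$, Lemma~\ref{lem:replace} applies to every pair of vertices. So $H$ satisfies the hypothesis of Theorem~\ref{thm:absorb} for some $\eta=\eta(F,\eps)>0$.

Choose $\gamma\in(0,1)$ with $(1-\gamma)^{1-r}\le1+\eps$, and let $\xi$ and $U$ be given by Theorem~\ref{thm:absorb}. Deleting $U$ creates no new bad tuples, so $\kappa(H-U)\le(1-\gamma)^{1-r}\kappa(H)$. Hence $2r\kappa(H-U)\le1-\pi(F)-\eps$. By Lemma~\ref{lem:almost}, there are vertex-disjoint copies of $F$ covering all of $H-U$ except for a set $R$ with $|R|\le\xi n$. As $f$ divides both $n$ and $|U|$, it divides $|R|$. Thus $H[U\cup R]$ has an $F$-tiling, and this completes an $F$-tiling of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]\

\noindent\textbf{Part (i):} we use a covering obstruction of the kind found for $3$-graphs in~\cite{HZZ}. Let $F$ be the complete $r$-partite $r$-graph with parts of size $2$. Then $\pi(F)=0$ by a theorem of Erd\H{o}s~\cite{E64}. Partition an $n$-set as $\{x\}\sqcup X\sqcup Y$, where $|X|$ and $|Y|$ differ by at most $1$. An $r$-set containing $x$ is an edge of $H$ if it has more than $r/2$ vertices in $X$. An $r$-set avoiding $x$ is an edge if it has at most $r/2$ vertices in $X$.

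If $x$ were in a copy of $F$, some $(r-1)$-set would form an edge both with $x$ and with the other vertex in the part of $x$. This is impossible. Let $Z$ be binomial with parameters $r-1$ and $1/2$. Computing degrees in $H$ gives
\[c_1(F)\ge\min\big\{\mathbb P(Z>r/2),\ \mathbb P(Z\le r/2-1)\big\}=\tfrac12-O(r^{-1/2}).\]

\noindent\textbf{Part (ii):} let $m\ge r$ be large, and put $p:=r!\binom mr/m^r$. Call an $r$-graph \emph{pair-complete} if any two of its vertices lie in a common edge. We first show that for some $M$, every $r$-graph $G$ on $M$ vertices with more than $(p+m^{-2})\binom Mr$ edges has a pair-complete subgraph on at least $m+1$ vertices.

This is the standard Lagrangian argument; see~\cite{FR,Mub}. Maximise $P(y)=r!\sum_{e\in G}\prod_{v\in e}y_v$ over probability vectors $y$, and choose a maximiser whose support $Q$ is minimal. If two vertices of $Q$ were in no common edge of $G[Q]$, then $P$ would be affine as weight moves between them, and we could shrink the support. So $G[Q]$ is pair-complete. If $|Q|\le m$, Maclaurin's inequality gives $\max P\le p$. But for large $M$ the uniform vector gives $P>p$. Hence $|Q|\ge m+1$.

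Let $F_1,\dots,F_N$ be all the pair-complete $r$-graphs of order between $m+1$ and $M$, up to isomorphism. Let $F$ be their product: its vertex set is $\prod_iV(F_i)$, and an $r$-set is an edge if its projection to each coordinate $i$ is an edge of $F_i$. Then $F$ is contained in a blow-up of every $F_i$.

Consider an $n$-vertex $r$-graph whose density exceeds $p+m^{-2}$ by a positive constant. By averaging, a positive proportion of its $M$-sets contain one of the $F_i$. So it has $\Omega(n^{v(F_i)})$ copies of some $F_i$. By Erd\H{o}s's theorem~\cite{E64}, for large $n$ it contains any fixed blow-up of that $F_i$, and hence contains $F$. Therefore
\begin{equation}\label{eq:pi}
1-\pi(F)\ge1-p-m^{-2}=\binom r2\frac1m-O_r(m^{-2}).
\end{equation}

Next, two vertices of $F$ that differ in every coordinate lie in a common edge, because every $F_i$ is pair-complete. In each $F_i$, choose a uniformly random sequence of $m+1$ distinct vertices, independently for different $i$. This defines $m+1$ vertices of $F$, each uniform on $V(F)$, any two of which lie in a common edge. Consequently, a subset of $V(F)$ that meets every edge at most once has at most $v(F)/(m+1)$ elements.

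Let $A$ be a set of $\lfloor n/(m+1)\rfloor+1$ vertices in an $n$-set, and let $H$ consist of all $r$-sets meeting $A$ at most once. Vertex-disjoint copies of $F$ in $H$ cover at most $n/(m+1)$ vertices of $A$, so $H$ has no $F$-tiling. Since $\delta_1(H)\ge\binom{n-|A|-1}{r-1}$, we obtain
\begin{equation}\label{eq:t}
1-t_1(F)\le1-\Big(\frac m{m+1}\Big)^{r-1}\le\frac{r-1}{m+1}.
\end{equation}
The ratio of the right-hand sides of~\eqref{eq:pi} and~\eqref{eq:t} tends to $r/2$ as $m\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

\subsection{Sharp constants}
Our results hold for all $F$, but they do not determine $t_1(F)$ exactly, and for small $F$ such as the tetrahedron the numerical bounds are weak. Let $C_r$ be the supremum of $(1-\pi(F))/(1-t_1(F))$ over all $r$-graphs $F$. We have shown that $r/2\le C_r\le2r$. For graphs $C_2=2$, and perfect matchings show that $C_3\ge9/4$~\cite{HPS}. It would be interesting to find the asymptotics of $C_r$. We also do not know whether Theorem~\ref{thm:clique} extends to tilings, which would be an asymptotic Hajnal--Szemer\'edi theorem for hypergraphs.

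\begin{question}
For fixed $r\ge3$, is $1-t_1(K_t^{(r)})=(1+o(1))(1-\pi(K_t^{(r)}))$ as $t\to\infty$?
\end{question}

\subsection{Other degrees and other spanning structures}
The auxiliary hypergraphs in our proofs are dense, but they need not have large codegrees even when $H$ does. So the method does not compare codegree tiling thresholds with codegree Tur\'an densities.

\begin{question}
Does Theorem~\ref{thm:tiling} hold, with some constant depending only on $r$, when both $\pi$ and $t_1$ are replaced by their codegree versions?
\end{question}

Finally, one may ask whether a condition of the form $\kappa(H)\le c_r(1-\pi(F))$ forces every spanning $r$-graph of bounded degree and sublinear bandwidth that is contained in a blow-up of $F$. Lemma~\ref{lem:light} gives a suitable copy of $F$ for each weighting separately. The missing step is to connect the copies obtained from different weightings.

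\end{document}
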